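\documentclass{amsproc}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{dfn}[thm]{Definition}
\numberwithin{equation}{section}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}

\title[$\Z$-stability for tight extreme boundaries]{A short proof of $\Z$-stability for tight finite-dimensional extreme boundaries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $A$ be a simple separable unital nuclear C*-algebra of infinite dimension which has a tracial state. W. Zhang proved that strict comparison and $\Z$-stability are equivalent for $A$ when the extremal traces form a tight set of finite covering dimension. We give a short proof of this theorem. One formula, of Jordan--Wigner type, repairs an approximately central copy of $M_2$ on a prescribed set of traces without making it worse at any other trace. This formula handles both the dimension of the boundary and its failure to be compact.
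\end{abstract}

\maketitle

\section{Introduction}

Each extremal trace of a simple separable unital nuclear infinite-dimensional C*-algebra $A$ generates the hyperfinite II$_1$ factor. So, as seen by one such trace, $A$ contains approximately central copies of $M_2$. Whether a single copy can serve the whole tracial state space $T(A)$ is a much more delicate question, and the shape of the extreme boundary $\partial_eT(A)$ plays a part in it. The question arose from the conjecture of A. Toms and W. Winter.

\begin{conj}
For a simple separable unital nuclear infinite-dimensional C*-algebra, finite nuclear dimension, $\Z$-stability and strict comparison are equivalent properties.
\end{conj}

M. R\o rdam derived strict comparison from $\Z$-stability in 2004 (\cite{Ror}). In 2012, H. Matui and Y. Sato obtained the converse when $\partial_eT(A)$ is finite (\cite{MS}). E. Kirchberg and M. R\o rdam (\cite{KR}), Y. Sato (\cite{Sato}), and A. Toms, S. White and W. Winter (\cite{TWW}) extended this to compact boundaries of finite covering dimension, a case which N. Ozawa recast in terms of W*-bundles (\cite{Oz}). In 2014, W. Zhang weakened compactness to the tightness property, which we recall in Section 2. His main result (\cite{Zhang}) is the subject of this paper.

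\begin{thm}\label{main}
Let $A$ be a simple separable unital nuclear infinite-dimensional C*-algebra with $T(A)\neq\emptyset$. Assume that $\partial_eT(A)$ has finite covering dimension and the tightness property. Then the following are equivalent:\\
(1) $A$ is $\Z$-stable;\\
(2) $A$ has strict comparison.
\end{thm}

H. Lin later treated $\sigma$-compact countable-dimensional boundaries, assuming stable rank one (\cite{Lin22}). In 2026 the whole conjecture was settled, by H. Thiel (\cite{Thiel}) together with S. Evington, S. Hua, C. Schafhauser, A. Seth, A. Tikuisis and S. White (\cite{EHSSTW}), and in preprints of OpenAI (\cite{OA}).

There are thus two known routes to Theorem \ref{main}. Zhang's follows \cite{TWW}. It uses Haagerup's approximate diagonal to build central cut-off functions, orthogonalizes them, and obtains one order zero map for each colour of a cover. It then merges the colours by the geometric series argument of \cite[Section 4]{TWW}, rerun relative to a subset of the traces. The route of \cite{Thiel, EHSSTW} proves much more. It passes through the realization of ranks, real rank zero for the tracial ultrapower, and a form of Popa's local quantization. Both routes end with the criterion of Matui and Sato (Theorem \ref{ms}).

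We end with the same criterion, but use none of these intermediate steps. A unital copy of $M_2$ is given by an element $c$ with $c^2=0$ and $c^*c+cc^*=1$. Suppose that approximately central elements of this kind exist over a set $Y$ of traces. We construct central sequences of contractions $v$ and $y$, with $y$ tracially zero on $Y$, such that for \emph{all} $a,c\in A$ the element $w=v+yc$ satisfies
\[
w^2=y^2c^2,\qquad 1-w^*w-ww^*=y^*y\,(1-c^*c-cc^*),\qquad [w,a]=y[c,a].
\]
Each error of $c$ is multiplied by a contraction which vanishes on $Y$. Hence passing from $c$ to $w$ removes the errors on $Y$ and increases them nowhere. We apply this once with $Y$ the union of the boundaries of an open cover, and once with $Y$ the compact set which tightness leaves over.

Several ingredients come from earlier work. The expression $v+yc$ is modelled on the Jordan--Wigner construction of anticommuting operators (\cite{JW}). The quasicentral approximate unit in Lemma \ref{pair} is used as in the central surjectivity theorem of \cite{KR}. Induction over the boundaries of a cover appears in \cite{DT, Sato, Jac}, and patching over disjoint compact sets of traces in \cite{TWW}. The way tightness produces two compact sets in Theorem \ref{tight} is Zhang's. Our contribution is the repair step, Lemma \ref{repair}, and its use in place of the merging of colours.

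\section{Preliminaries and Notations}

From now on $A$ is simple, separable, unital, nuclear and infinite-dimensional, $T(A)\neq\emptyset$, and $X=\partial_eT(A)$.

\subsection{Strict Comparison and $\Z$-stability}
For $a,b\in(A\otimes\mathcal K)_+$, write $a\precsim b$ if $x_nbx_n^*\to a$ for some sequence $(x_n)$, and put $d_\tau(a)=\lim_n\tau(a^{1/n})$. Strict comparison means that $a\precsim b$ as soon as $d_\tau(a)<d_\tau(b)$ for all $\tau\in T(A)$ with $d_\tau(b)<\infty$. The algebra $A$ is $\Z$-stable if $A\cong A\otimes\Z$, where $\Z$ is the Jiang--Su algebra. These two notions enter only through Theorems \ref{ror} and \ref{ms}.

\subsection{Choquet Simplices}
The space $T(A)$ is a metrizable Choquet simplex, so each $\tau\in T(A)$ is the barycentre of a unique Borel probability measure $\mu_\tau$ on $X$. For $z\in A$ put $\|z\|_\tau=\tau(z^*z)^{1/2}$. Then $\|z^*\|_\tau=\|z\|_\tau$, $\|azb\|_\tau\leq\|a\|\|z\|_\tau\|b\|$, and
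\begin{equation}\label{choquet}
\|z\|_\tau^2=\int_X\|z\|_\sigma^2\,d\mu_\tau(\sigma).
\end{equation}

\begin{dfn}[\cite{Zhang}]
The boundary $X$ has the tightness property if for each $\eps>0$ there is a compact set $Y\subset X$ with $\mu_\tau(Y)\geq1-\eps$ for all $\tau\in\overline X\setminus X$.
\end{dfn}

\subsection{Sequence Algebras}
Let $A_\infty=\ell^\infty(A)/c_0(A)$, which contains $A$ as the constant sequences. For $Y\subset T(A)$, the classes of the sequences $(z_n)$ with $\sup_{\tau\in Y}\|z_n\|_\tau\to0$ form a closed two-sided ideal $J_Y$ of $A_\infty$. We write $T_\infty(A)$ for the set of traces $(z_n)\mapsto\lim_{n\to\omega}\tau_n(z_n)$ on $A_\infty$, where $\tau_n\in T(A)$ and $\omega$ is a free ultrafilter. These traces vanish on $J_{T(A)}$. We will often use that contractions, and positive contractions, lift along surjective $*$-homomorphisms.

\subsection{Other Notations}
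Put $h(c)=c^*c+cc^*$. The letter $\F$ denotes a finite set of contractions in $A$. Once $\F$ is fixed, the \emph{defect} of $c\in A$ at $\tau\in T(A)$ is
\[
\delta_\tau(c)=\max\bigl\{\|z\|_\tau:\ z=c^2,\ z=1-h(c),\text{ or }z=[c,a]\text{ with }a\in\F\bigr\}.
\]
It is continuous in $\tau$. Expanding the products gives
\begin{equation}\label{lip}
|\delta_\tau(c)-\delta_\tau(c')|\leq8\|c-c'\|_\tau\qquad\text{whenever }\|c\|,\|c'\|\leq2.
\end{equation}

\section{Some Useful Results}

We list the results which we quote. The first two connect the problem with $\Z$-stability. As usual, cpc stands for completely positive and contractive.

\begin{thm}[{See \cite[Theorem 4.5 and Corollary 4.6]{Ror}}]\label{ror}
If $A$ is $\Z$-stable, then $A$ has strict comparison.
\end{thm}

\begin{thm}[{Matui--Sato \cite{MS}; see \cite[Theorem 2.6]{TWW}}]\label{ms}
Suppose that $A$ has strict comparison, and that for each $k\geq2$ there is a cpc order zero map $\Phi:M_k\to A_\infty\cap A'$ with $\tau(\Phi(1))=1$ for all $\tau\in T_\infty(A)$. Then $A$ is $\Z$-stable.
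\end{thm}

The remaining results are standard.

\begin{thm}[See \cite{Connes}]\label{connes}
For $\tau\in X$, the factor $\pi_\tau(A)''$ is the hyperfinite {\rm II}$_1$ factor.
\end{thm}

\begin{thm}[{See \cite[Theorem 1]{Arv}}]\label{qc}
Every closed two-sided ideal $J$ of a C*-algebra $B$ has an approximate unit $(e_\alpha)$ of positive contractions with $\|[e_\alpha,b]\|\to0$ for all $b\in B$.
\end{thm}

\begin{lem}[{See \cite[Corollary 11.15]{Good} and \cite[Theorem 9.3]{Lin07}}]\label{affine}
A continuous real function on a compact subset of $X$ extends to a continuous affine function on $T(A)$ with the same norm. If $f$ is a strictly positive continuous affine function on $T(A)$ and $\eps>0$, then there is $e\in A_+$ with $\|e\|\leq\|f\|+\eps$ and $\tau(e)=f(\tau)$ for all $\tau\in T(A)$.
\end{lem}

\begin{lem}[{See \cite[Chapter 1]{Eng}}]\label{dim}
Let $K$ be a separable metrizable space with $\dim K\leq n$, where $n\geq0$. Every subspace of $K$ has dimension at most $n$. Every point of $K$ has arbitrarily small open neighborhoods whose boundaries have dimension at most $n-1$, and a finite union of such boundaries again has dimension at most $n-1$. Here dimension $-1$ means empty.
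\end{lem}

\begin{lem}[See \cite{Lor, WZ}]\label{oz}
Consider cpc order zero maps defined on matrix algebras. They lift to cpc order zero maps along surjective $*$-homomorphisms, and their compositions with traces are tracial. The product of two such maps with commuting ranges is a cpc order zero map on the tensor product. A contraction $v$ with $v^2=0$ determines such a map $\Phi:M_2\to C^*(v)$, with $\Phi(e_{12})=v$ and $\Phi(1)=h(v)^{1/2}$.
\end{lem}

\section{McDuff Sets}

\begin{dfn}
A subset $Y\subset T(A)$ is a McDuff set if there is $x\in A_\infty$ such that $x^2$, $1-h(x)$ and $[x,a]$ belong to $J_Y$ for all $a\in A$.
\end{dfn}

Since $x^*x\leq h(x)=1$ modulo $J_Y$, we may always take $x$ to be a contraction. So if $Y$ is a McDuff set, then for all $\F$ and $\eps>0$ there is a \emph{contraction} $c\in A$ with $\delta_\tau(c)<\eps$ on $Y$. Conversely, suppose that for all $\F$ and $\eps$ there is such a $c$ with $\|c\|\leq2$. As $A$ is separable, a sequence of these elements shows that $Y$ is a McDuff set.

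The next lemma produces the elements $v$ and $y$ of the introduction.

\begin{lem}\label{pair}
Let $Y$ be a McDuff set. There are contractions $v,y\in A_\infty\cap A'$ with $y\in J_Y$ and
\begin{equation}\label{rel}
v^2=0,\qquad vy+yv=0,\qquad v^*y+yv^*=0,\qquad y^*y=yy^*=1-h(v).
\end{equation}
\end{lem}

\begin{proof}
Let $x$ be a contraction as in the definition, and let $(a_j)$ be dense in $A$. For each $m$, Theorem \ref{qc} gives a positive contraction $e\in J_Y$ such that
\[
[e,x],\quad [e,a_j],\quad (1-e)x^2,\quad (1-e)(1-h(x)),\quad (1-e)[x,a_j]\qquad(j\leq m)
\]
all have norm less than $1/m$. Late terms of representing sequences give a contraction $x_m\in A$ and a positive contraction $e_m\in A$ with the same estimates and with $\sup_{\tau\in Y}\|e_m\|_\tau<1/m$. From now on let $x$ and $e$ denote the classes of $(x_m)$ and $(e_m)$. Then $e\in J_Y$, $e$ is central in $D=C^*(A,x,e)$, and
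\begin{equation}\label{exact}
(1-e)x^2=(1-e)(1-h(x))=(1-e)[x,a]=0\qquad(a\in A).
\end{equation}

For $t\in[0,1]$ let $\rho(t)=\min(1,2t)$ and $\lambda(t)=\exp(2\pi i\max(t,\tfrac12))$. Define
\[
v=(1-\rho(e)^2)^{1/2}\,x,\qquad y=\rho(e)\,\bigl(1-x^*x+\lambda(e)\,x^*x\bigr).
\]
Since $\rho(0)=0$, we have $y\in J_Y$. It suffices to check \eqref{rel}, and commutation with $A$, in each irreducible representation of $D$. There $e$ is a scalar $t$.

If $t=1$, then $v=0$ and $y=1$, and all the assertions hold.

If $t<1$, then \eqref{exact} shows that $x^2=0$, $h(x)=1$, and $x$ commutes with $A$. Hence $v$ and $y$ commute with $A$, and $v^2=0$. Moreover $p=x^*x$ is a projection with $xp=x$ and $px=0$. Thus $u=1-p+\lambda(t)p$ is unitary, $y=\rho(t)u$, and
\[
y^*y=yy^*=\rho(t)^2=1-h(v).
\]
For $t\geq\frac12$ the two anticommutation relations hold because $v=0$. For $t<\frac12$ they hold because $u=1-2p$ anticommutes with $x$ and $x^*$.

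Finally, $h(v)+y^*y=1$ shows that $v$ and $y$ are contractions.
\end{proof}

We now come to the repair step. It matters that part (b) holds for every contraction $c$, including those chosen after $v$ and $y$.

\begin{lem}\label{repair}
Let $Y$ be a McDuff set. Fix $\F$, $\eps>0$ and contractions $c_1,\dots,c_r\in A$. There are contractions $v,y\in A$ and an open set $N\subset T(A)$ containing $Y$ such that\\
(a) $\delta_\tau(v+yc_i)\leq\delta_\tau(c_i)+\eps$ for all $\tau\in T(A)$ and all $i$;\\
(b) $\delta_\tau(v+yc)<\eps$ for all $\tau\in N$ and all contractions $c\in A$.
\end{lem}

\begin{proof}
First take $v,y\in A_\infty\cap A'$ from Lemma \ref{pair}. For $c\in A$ and $w=v+yc$ we have
\begin{align*}
w^2&=v^2+(vy+yv)c+y^2c^2,\\
h(w)&=h(v)+(v^*y+yv^*)c+(v^*y+yv^*)^*c^*+y^*y\,c^*c+yy^*cc^*.
\end{align*}
By \eqref{rel}, it follows that
\begin{equation}\label{key}
w^2=y^2c^2,\qquad 1-h(w)=y^*y\,(1-h(c)),\qquad [w,a]=y[c,a]\quad(a\in A).
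\end{equation}
Represent $v$ and $y$ by sequences of contractions $(v_n)$ and $(y_n)$. For $c\in\{0,c_1,\dots,c_r\}$ and $a\in\F$, the identities \eqref{key} hold for $v_n$ and $y_n$ up to errors which tend to zero in norm. Multiplying by a contraction does not increase $\|\cdot\|_\tau$, so $v_n$ and $y_n$ satisfy (a) for all large $n$.

The case $c=0$, together with $y\in J_Y$, shows that $\delta_\tau(v_n)$ and $\|y_n\|_\tau$ tend to zero uniformly on $Y$. So for large $n$ the open set
\[
N=\{\tau\in T(A):\delta_\tau(v_n)+8\|y_n\|_\tau<\eps\}
\]
contains $Y$. Since $\|y_nc\|_\tau\leq\|y_n\|_\tau$ for every contraction $c$, (b) follows from \eqref{lip}.
\end{proof}

The last lemma of this section patches elements over disjoint sets of traces. No centrality is involved.

\begin{lem}\label{patch}
Let $L_1,\dots,L_r$ be disjoint compact subsets of $X$, let $c_1,\dots,c_r\in A$ be contractions, and let $\eps>0$. There is a contraction $c\in A$ with $\|c-c_i\|_\tau<\eps$ for all $\tau\in L_i$ and all $i$.
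\end{lem}

\begin{proof}
By Lemma \ref{affine}, there is a continuous affine $f_i:T(A)\to[0,1]$ equal to $1$ on $L_i$ and to $0$ on the other $L_j$. Applying the second part of that lemma to $f_i+1/n$ and rescaling, we get positive contractions $e_{i,n}\in A$ with $\tau(e_{i,n})\to f_i(\tau)$ uniformly. Their class $e_i\in A_\infty$ satisfies $1-e_i\in J_{L_i}$, and $e_i\in J_{L_j}$ for $j\neq i$. So the $*$-homomorphism $A_\infty\to\bigoplus_iA_\infty/J_{L_i}$ sends $\sum_ie_ic_i$ to the contraction $(c_i+J_{L_i})_i$. Lift this contraction to a sequence of contractions in $A$, and let $c$ be a late term.
\end{proof}

\section{McDuff Sets in Finite-dimensional Extreme Boundaries}

\begin{prop}\label{compact}
Every compact set $K\subset X$ of finite covering dimension is a McDuff set.
\end{prop}

\begin{proof}
We use induction on $n=\dim K$, starting with the empty set. Let $n\geq0$, and fix $\F$ and $\eps>0$.

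Let $\tau\in K$. By Theorem \ref{connes}, $\pi_\tau(A)''$ is an infinite tensor product of copies of $M_2$. The matrix unit $e_{12}$ of a late tensor factor has defect at $\tau$ as small as we please. By Kaplansky's density theorem, some contraction in $A$ has defect less than $\eps$ at $\tau$, and hence on a neighborhood of $\tau$.

By Lemma \ref{dim} and compactness, we obtain a cover of $K$ by relatively open sets $U_1,\dots,U_r$ and contractions $c_1,\dots,c_r\in A$ such that $\delta_\tau(c_i)<\eps$ on $U_i$, and such that the union $Y$ of the boundaries of the $U_i$ in $K$ has dimension at most $n-1$. The set $Y$ is compact, so it is a McDuff set by induction. Take $v$, $y$ and $N$ from Lemma \ref{repair}.

The compact set $L=K\setminus N$ misses the boundary of every $U_i$, so each $L\cap U_i$ is closed and open in $L$. Therefore the sets
\[
L_i=(L\cap U_i)\setminus(U_1\cup\dots\cup U_{i-1})
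\]
are compact, and they partition $L$. Take $c$ from Lemma \ref{patch} and put $w=v+yc$, so that $\|w\|\leq2$. For $\tau\in N$, Lemma \ref{repair}(b) gives $\delta_\tau(w)<\eps$. For $\tau\in L_i$, \eqref{lip} and Lemma \ref{repair}(a) give
\[
\delta_\tau(w)\leq\delta_\tau(v+yc_i)+8\|c-c_i\|_\tau<2\eps+8\eps.
\]
Thus $\delta_\tau(w)<10\eps$ on all of $K$.
\end{proof}

One more repair removes the compactness assumption.

\begin{thm}\label{tight}
If $X$ has finite covering dimension and the tightness property, then $T(A)$ is a McDuff set.
\end{thm}

\begin{proof}
Fix $\F$ and $\eps>0$. Choose a compact set $Y\subset X$ with $\mu_\tau(Y)\geq1-\eps^2$ for all $\tau\in\overline X\setminus X$. By Proposition \ref{compact}, there is a contraction $c\in A$ with $\delta_\tau(c)<\eps$ on $Y$. The elements $c^2$, $1-h(c)$ and $[c,a]$, $a\in\F$, have norm at most $2$. So \eqref{choquet} gives
\[
\delta_\tau(c)^2\leq\eps^2+4\eps^2<(3\eps)^2\qquad(\tau\in\overline X\setminus X).
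\]
Hence the compact set $K=\{\tau\in\overline X:\delta_\tau(c)\geq3\eps\}$ is contained in $X$. It is a McDuff set by Proposition \ref{compact}.

Apply Lemma \ref{repair} to $K$ and the single contraction $c$, and put $w=v+yc$. Then $\|w\|\leq2$. We have $\delta_\tau(w)<\eps$ on $K$ by (b), and $\delta_\tau(w)<4\eps$ on $X\setminus K$ by (a). By \eqref{choquet}, $\delta_\tau(w)\leq4\eps$ for every $\tau\in T(A)$.
\end{proof}

\section{Proof of the Main Result}

It remains to pass from $M_2$ to $M_k$, which is a routine reindexing argument.

\begin{proof}[Proof of Theorem \ref{main}]
Theorem \ref{ror} gives $(1)\Rightarrow(2)$. For the converse we fix $k\geq2$ and construct the map required by Theorem \ref{ms}. Write $J=J_{T(A)}$.

By Theorem \ref{tight} and Lemma \ref{pair}, there is a contraction $v\in A_\infty\cap A'$ with $v^2=0$ and $1-h(v)\in J$. By Lemma \ref{oz}, it determines a cpc order zero map $M_2\to A_\infty\cap A'$ which is unital modulo $J$. Represent this map by a sequence of cpc order zero maps $M_2\to A$. Every subsequence defines a map with the same properties. Since the sequence is asymptotically central, a sufficiently fast subsequence defines a map whose range also commutes with any given finite subset of $A_\infty$. So for each $r$ there are $r$ such maps with commuting ranges. Their product is a cpc order zero map $\Psi_r:M_{2^r}\to A_\infty\cap A'$ which is unital modulo $J$. In particular, $\tau\circ\Psi_r$ is the normalized trace of $M_{2^r}$ for every $\tau\in T_\infty(A)$.

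Compose $\Psi_r$ with a $*$-homomorphism $M_k\to M_{2^r}$ of multiplicity $\lfloor2^r/k\rfloor$. The result is a cpc order zero map $\Theta_r:M_k\to A_\infty\cap A'$ with
\[
\tau(\Theta_r(1))>1-k2^{-r}\qquad(\tau\in T_\infty(A)).
\]
Lift $\Theta_r$ to a sequence of cpc order zero maps $M_k\to A$, and let $(a_j)$ be dense in $A$. By the definition of $T_\infty(A)$, a sufficiently late term $\phi_r$ of this sequence satisfies
\[
\min_{\tau\in T(A)}\tau(\phi_r(1))>1-k2^{-r},\qquad\|[\phi_r(b),a_j]\|\leq\|b\|/r\quad(b\in M_k,\ j\leq r).
\]
The sequence $(\phi_r)_{r\geq1}$ defines a cpc order zero map $\Phi:M_k\to A_\infty\cap A'$ with $\tau(\Phi(1))=1$ for all $\tau\in T_\infty(A)$. If $A$ has strict comparison, Theorem \ref{ms} now shows that $A$ is $\Z$-stable.
\end{proof}

\end{document}
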